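\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=red, urlcolor=blue, citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\algA}{\mathcal{A}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Why Is Kernel Low-Rank Approximation\\ as Hard as Matrix Multiplication?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Musco and Woodruff showed that relative-error low-rank approximation of a linear, polynomial, or Gaussian kernel matrix, to within any factor, is as hard as multiplying a sparse $A \in \R^{n\times d}$ by an arbitrary $C \in \R^{d\times k}$. Their proof consists of three reductions, two of which use power series to show that the kernel matrix is nearly linear in the dot products. We give one short reduction for all three kernels. It moves the rows of $A$ to distance $t$ from the origin and keeps the columns of $C$ on the unit sphere. A projection in feature space bounds the best rank-$(k+1)$ error by $O(nt^2)$, while $AC$ appears in the kernel matrix at order $t$. The argument also roughly halves the rank used in the reduction, and it covers kernels that the original proof does not, such as the homogeneous polynomial and Mat\'ern-$3/2$ kernels.
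\end{abstract}

\section{Introduction}

Kernel methods learn from data points $m_1,\dots,m_n \in \R^d$ through the values of a positive semidefinite function $\psi:\R^d\times\R^d\to\R$. Every such \emph{kernel} has a \emph{feature map} $\phi$ into a Hilbert space, with $\psi(x,y)=\langle\phi(x),\phi(y)\rangle$. If $M\in\R^{n\times d}$ has the data points as its rows, then its kernel matrix $K=\{\psi(m_i,m_j)\}$ is the Gram matrix of $\phi(m_1),\dots,\phi(m_n)$. This matrix has $n^2$ entries, often far more than the number $\nnz(M)$ of non-zeros in the input.

\subsection{Low-rank kernel approximation}

A standard remedy is to work with a factored approximation $NN^T$ in place of $K$. Writing $K_k$ for a best rank-$k$ approximation to $K$ in the Frobenius norm, one asks for $N\in\R^{n\times k}$ with
\begin{align}\label{eq:rel}
\norm{K-NN^T}_F^2\le\Delta\norm{K-K_k}_F^2 .
\end{align}
The factor $\Delta\ge 1$ may grow arbitrarily with the dimensions of the problem.

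\subsection{Fast algorithms and known lower bounds}

A near-optimal low-rank approximation of $M$ itself takes $O(\nnz(M))$ time, plus terms that are typically of lower order \cite{CW13}. For $K$, sampling algorithms avoid forming the whole matrix \cite{MM17,MW17b}, and $\tilde O(nk/\epsilon)$ kernel evaluations suffice for $\Delta=1+\epsilon$ \cite{BCW20}. However, evaluating just $k$ columns of $K$ directly already costs about $\nnz(M)k$ operations.

Musco and Woodruff \cite{MW17a} explained this cost by a reduction from matrix multiplication. Other lower bounds, based on the Strong Exponential Time Hypothesis, concern different problems: kernel learning to very high accuracy \cite{BIS17}, and low-rank approximation of entrywise transformed products that need not be positive semidefinite \cite{SSWZ23}. We know of no proof of the Musco--Woodruff bound other than the original one.

\subsection{Our results}

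We give a simpler proof of that bound, which is Theorem 1 of \cite{MW17a}. (The kernel PCA algorithm of the same paper is an independent result, and we do not revisit it.)

\begin{theorem}[Hardness of kernel approximation \cite{MW17a}]\label{thm:main}
Let $\psi(x,y)$ be the linear kernel $x^Ty$, a polynomial kernel $(c+x^Ty)^q$ of degree $q\ge1$, or a Gaussian kernel $e^{-\norm{x-y}^2/\sigma}$, and let $\Delta$ be any approximation factor. If \eqref{eq:rel} can be achieved on input $M$ in $o(\nnz(M)k)$ time, then the product of any integer matrices $A\in\R^{n\times d}$ and $C\in\R^{d\times k}$ can be computed in $o(\nnz(A)k)+O(nk^2)$ time.
\end{theorem}

As in \cite{MW17a}, time is measured on a real RAM with square roots and rounding. The kernel is fixed and $k$ grows. The stated runtime has no term for the size of $C$, because \cite{MW17a} counts $\nnz(C)\le nk$, as holds when $d\le n$. We use the same count in Section \ref{sec:lower}. Some such convention is unavoidable, since $C$ must be read, and Appendix \ref{app:dense} shows that $\nnz(C)=o(\nnz(A)k+nk^2)$ is enough. The reduction itself, Theorem \ref{thm:red}, places no restriction on $C$. Appendix \ref{app:bits} confirms that, like the original, it needs only $O(\log(n+d))$ bits per entry when $\Delta$ and the inputs are polynomially bounded.

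\subsubsection{Comparison with the original proof}

We keep two ideas from \cite{MW17a}: stack a small copy of $A$ on top of $C^T$, and round an off-diagonal block of the output. The work lies in handling the nonlinearity of $\psi$.

The original proof does so by making $K$ imitate the linear kernel. It shrinks $A$ and $C$ at two carefully balanced rates, expands $K$ in entrywise powers of the Gram or distance matrix, splits off a low-rank correction that depends on the type of kernel, and bounds the remaining series on the relevant blocks. Linear, dot product, and distance kernels each receive their own reduction, with ranks $2k$, $2k+1$, and $2k+3$.

We never compare $K$ with the linear kernel matrix. Our low-rank bound is a fact about Gram matrices, so it needs no expansion and no correction terms. The columns of $C$ can then stay at unit length, which leaves one small parameter. A particular kernel enters only through two one-line estimates, and rank $k+1$ suffices in every case. We also recover the general kernel classes of \cite[Theorems 4 and 5]{MW17a}.

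The low-rank bound is a standard type of estimate for the Nystr\"om method \cite{WS01}, whose error is controlled by the distances from the data to a set of landmarks \cite{ZTK08,OG17}. Linearizing a distance kernel at a non-zero distance is also familiar, for example from \cite{ElK10}. Our contribution is to use these ideas in place of the series analysis. Everything we need is proved below.

\section{Lower bounds}\label{sec:lower}

Consider $n$ points at distance $t$ from the origin, together with $k$ unit vectors. At $t=0$ there are at most $k+1$ distinct points, so a relative-error approximation of rank $k+1$ is exact. For small $t$ its error is $O(t^2)$. Hence it reveals the derivative of $K$ at $t=0$, and this derivative contains the dot products between the two groups of points.

\subsection{One reduction for all kernels}

\begin{lemma}[A cluster and $k$ other points]\label{lem:cluster}
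For any kernel, the kernel matrix $K$ of points $x_1,\dots,x_n,y_1,\dots,y_k$ satisfies
\[
\norm{K-K_{k+1}}_F\le\sum_{i=1}^n\norm{\phi(x_i)-\phi(0)}^2 .
\]
\end{lemma}
\begin{proof}
Let $V$ be the span of $\phi(0),\phi(y_1),\dots,\phi(y_k)$. Write the feature vector of the $i^{th}$ point as $p_i+e_i$, with $p_i\in V$ and $e_i\perp V$. Then $K=\{\langle p_i,p_j\rangle\}+\{\langle e_i,e_j\rangle\}$. The first matrix has rank at most $k+1$. By Cauchy--Schwarz, the second has Frobenius norm at most $\sum_i\norm{e_i}^2$. Finally, $\norm{e_i}$ is the distance from the $i^{th}$ feature vector to $V$, so it is at most $\norm{\phi(x_i)-\phi(0)}$ for $i\le n$ and is zero for $i>n$.
\end{proof}

\begin{theorem}[Multiplication from one low-rank approximation]\label{thm:red}
Let $\psi$ be a kernel with constants $\alpha$, $\beta\neq0$, and $L\ge1$ such that, for all unit vectors $u,v$ and all $0<t\le 1/L$,
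\begin{align}
\norm{\phi(tu)-\phi(0)}^2&\le Lt^2,\label{eq:cluster}\\
|\psi(tu,v)-\alpha-\beta t\,u^Tv|&\le Lt^2.\label{eq:slope}
\end{align}
Suppose an algorithm $\algA$ achieves \eqref{eq:rel} on input $M$ with rank $r$ in time $T(M,r)$. Then for any integer $A\in\R^{n\times d}$, $C\in\R^{d\times k}$ and any $r\ge k+1$, we can compute $AC$ in time $T(B,r)+O(\nnz(B)+nkr)$, where $B$ is a matrix with $\nnz(B)=\nnz(A)+\nnz(C)$.
\end{theorem}
\begin{proof}
Let $a_i$ be the rows of $A$ and $c_j$ the columns of $C$. Zero vectors contribute only zeros to $AC$, so we may assume there are none. Set
\[
u_i=\frac{a_i}{\norm{a_i}},\qquad v_j=\frac{c_j}{\norm{c_j}},\qquad R=\max_{i,j}\norm{a_i}\norm{c_j}\ge 1,\qquad t=\frac{\min(1,|\beta|)}{6\sqrt{\Delta}\,nLR}.
\]
Let $B$ have rows $tu_1,\dots,tu_n,v_1,\dots,v_k$, let $K$ be its kernel matrix, and let $N$ be the output of $\algA$ on $B$ with rank $r$. By \eqref{eq:rel}, Lemma \ref{lem:cluster}, and \eqref{eq:cluster}, every entry of $K-NN^T$ has magnitude at most
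\[
\norm{K-NN^T}_F\le\sqrt{\Delta}\,\norm{K-K_{k+1}}_F\le\sqrt{\Delta}\,nLt^2 .
\]
Since $K_{i,n+j}=\psi(tu_i,v_j)$, combining this with \eqref{eq:slope} gives
\[
\left|(NN^T)_{i,n+j}-\alpha-\beta t\,u_i^Tv_j\right|\le2\sqrt{\Delta}\,nLt^2 .
\]
Multiplying by $\norm{a_i}\norm{c_j}/(|\beta|t)$, we obtain
\[
\left|\frac{\norm{a_i}\norm{c_j}}{\beta t}\Big((NN^T)_{i,n+j}-\alpha\Big)-a_i^Tc_j\right|\le\frac{2\sqrt{\Delta}\,nLR\,t}{|\beta|}\le\frac13 .
\]
So rounding the first term to the nearest integer yields $(AC)_{i,j}$. Forming $B$ takes $O(\nnz(B))$ time, and each of the $nk$ entries is recovered in $O(r)$ time.
\end{proof}

Now take $r=k+1$ and recall that $\nnz(B)\le\nnz(A)+nk$. If $T(M,r)=o(\nnz(M)r)$, the total time is
\[
o\big((\nnz(A)+nk)k\big)+O(\nnz(A)+nk^2)=o(\nnz(A)k)+O(nk^2).
\]
Thus Theorem \ref{thm:main} holds for every kernel satisfying \eqref{eq:cluster} and \eqref{eq:slope}, and it remains to check these two conditions. We use the identity
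\begin{align}\label{eq:dist}
\norm{\phi(x)-\phi(0)}^2=\psi(x,x)-2\psi(x,0)+\psi(0,0).
\end{align}
All $O(t^2)$ terms below are uniform in $u$, $v$, and $d$, since $|u^Tv|\le1$.

\subsection{Lower bound for dot product kernels}

Let $\psi(x,y)=f(x^Ty)$ be a kernel, where $f$ is twice continuously differentiable near $0$ and $f'(0)\ne0$. Then \eqref{eq:cluster} and \eqref{eq:slope} hold, because
\begin{align*}
\norm{\phi(tu)-\phi(0)}^2&=f(t^2)-f(0)=O(t^2),\\
\psi(tu,v)&=f(t\,u^Tv)=f(0)+f'(0)\,t\,u^Tv+O(t^2).
\end{align*}

\begin{proof}[Proof of Theorem \ref{thm:main} -- Linear and Polynomial Kernels]
For the linear kernel take $f(s)=s$. For a polynomial kernel with $c>0$ take $f(s)=(c+s)^q$, which has $f'(0)=qc^{q-1}\neq0$. If $c\le0$, fix an integer $h$ with $c+h^2>0$ and append a coordinate equal to $h$ to every point before calling the algorithm. This replaces $c$ by $c+h^2$ and at most doubles $\nnz(B)$.
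\end{proof}

\subsection{Lower bound for distance kernels}

Let $\psi(x,y)=f(\norm{x-y}^2)$ be a kernel, where $f$ is Lipschitz near $0$, twice continuously differentiable near $1$, and $f'(1)\ne0$. Again \eqref{eq:cluster} and \eqref{eq:slope} hold, because
\begin{align*}
\norm{\phi(tu)-\phi(0)}^2&=2f(0)-2f(t^2)=O(t^2),\\
\psi(tu,v)&=f(1-2t\,u^Tv+t^2)=f(1)-2f'(1)\,t\,u^Tv+O(t^2).
\end{align*}

\begin{proof}[Proof of Theorem \ref{thm:main} -- Gaussian Kernel]
Take $f(s)=e^{-s/\sigma}$, which is smooth and has $f'(1)=-e^{-1/\sigma}/\sigma\neq0$.
\end{proof}

\subsection{Further kernels}

The proof of Theorem \ref{thm:main} is complete, and we record what else it covers. Theorems 4 and 5 of \cite{MW17a} treat dot product and distance kernels for which $f$ has a convergent power series near $0$ and $f'(0)\neq0$. The dot product case is included above. In the distance case, for a small constant $\rho>0$ the function $s\mapsto f(\rho^2s)$ meets our conditions, and we pass to it by multiplying all points by $\rho$. Those theorems recover $AC$ from $N$ in $O(nk^{\omega-1})$ time, where $k\le n$ and $k\times k$ matrices can be multiplied in $O(k^\omega)$ time. We can do the same, since we need only the product of an $n\times(k+1)$ matrix and a $(k+1)\times k$ matrix.

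Our conditions do not require a power series. For example, the Mat\'ern-$3/2$ kernel has $f(s)=(1+\sqrt s)e^{-\sqrt s}$, which is not twice differentiable at $0$. Its derivative $f'(s)=-\frac12e^{-\sqrt s}$ is bounded, non-zero, and smooth for $s>0$, so the lower bound holds for this kernel too.

\section{Conclusion}

We have derived the Musco--Woodruff lower bound from one comparison. When a cluster of points opens to radius $t$, its kernel values against fixed points change to first order in $t$, while the optimal low-rank error is only of second order. For small enough $t$, no approximation factor can hide the difference.

This also shows where the method stops. For the Laplace kernel $e^{-\norm{x-y}}$ we have $\norm{\phi(tu)-\phi(0)}^2=2-2e^{-t}$, so the bound of Lemma \ref{lem:cluster} has the same order in $t$ as the quantity we want to read. It would be interesting to know for which $\Delta$ the lower bound extends to that kernel.

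\begin{thebibliography}{SSWZ23}

\bibitem[BCW20]{BCW20}
Ainesh Bakshi, Nadiia Chepurko, and David P. Woodruff.
Robust and sample optimal algorithms for PSD low-rank approximation.
In \emph{FOCS}, 2020. arXiv:1912.04177.

\bibitem[BIS17]{BIS17}
Arturs Backurs, Piotr Indyk, and Ludwig Schmidt.
On the fine-grained complexity of empirical risk minimization: Kernel methods and neural networks.
In \emph{NIPS}, 2017. arXiv:1704.02958.

\bibitem[CW13]{CW13}
Kenneth L. Clarkson and David P. Woodruff.
Low rank approximation and regression in input sparsity time.
In \emph{STOC}, 2013.

\bibitem[ElK10]{ElK10}
Noureddine El Karoui.
The spectrum of kernel random matrices.
\emph{Annals of Statistics}, 38(1):1--50, 2010.

\bibitem[MM17]{MM17}
Cameron Musco and Christopher Musco.
Recursive sampling for the Nystr\"om method.
In \emph{NIPS}, 2017. arXiv:1605.07583.

\bibitem[MW17a]{MW17a}
Cameron Musco and David P. Woodruff.
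Is input sparsity time possible for kernel low-rank approximation?
In \emph{NIPS}, 2017. arXiv:1711.01596.

\bibitem[MW17b]{MW17b}
Cameron Musco and David P. Woodruff.
Sublinear time low-rank approximation of positive semidefinite matrices.
In \emph{FOCS}, 2017. arXiv:1704.03371.

\bibitem[OG17]{OG17}
Dino Oglic and Thomas G\"artner.
Nystr\"om method with kernel $k$-means++ samples as landmarks.
In \emph{ICML}, 2017.

\bibitem[SSWZ23]{SSWZ23}
Tamas Sarlos, Xingyou Song, David P. Woodruff, and Qiuyi Zhang.
Hardness of low rank approximation of entrywise transformed matrix products.
In \emph{NeurIPS}, 2023. arXiv:2311.01960.

\bibitem[WS01]{WS01}
Christopher Williams and Matthias Seeger.
Using the Nystr\"om method to speed up kernel machines.
In \emph{Advances in Neural Information Processing Systems 13}, 2001.

\bibitem[ZTK08]{ZTK08}
Kai Zhang, Ivor W. Tsang, and James T. Kwok.
Improved Nystr\"om low-rank approximation and error analysis.
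In \emph{ICML}, 2008.

\end{thebibliography}

\appendix

\section{Multiplying by a denser $C$}\label{app:dense}

We relax the count $\nnz(C)\le nk$ used in \cite{MW17a}. Let $S=\nnz(A)+nk$ and assume only that $0<\nnz(C)=o(Sk)$. Write the hypothesis of Theorem \ref{thm:main} as $T(M,r)\le\eta(r)\nnz(M)\,r$, where $\eta(r)\to0$ as $r\to\infty$. Set
\[
b=\min\big(k,\lceil Sk/\nnz(C)\rceil\big),
\]
so that $b\to\infty$ and $\nnz(C)=O(Sk/b)$. Split $C$ into $\lceil k/b\rceil$ blocks of at most $b$ columns, and apply Theorem \ref{thm:red} to each block with $r=b+1$. Together, the resulting instances have $O(\nnz(A)k/b+\nnz(C))=O(Sk/b)$ non-zeros. The total time is therefore
\[
O\big(\eta(b+1)\,Sk+Sk/b+nkb\big)=o(\nnz(A)k)+O(nk^2).
\]

\section{Bit complexity of the reduction}\label{app:bits}

Suppose that $\Delta$ and the entries of $A$ and $C$ are bounded in magnitude by $\poly(n)$, so that $1/t=\poly(n,d)$. Truncate each entry of $B$ toward zero, keeping $\lceil\log_2(d/t^2)\rceil=O(\log(n+d))$ binary places. This creates no new non-zeros, keeps all points in the unit ball, and moves each point by at most $t^2$.

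On the unit ball, each kernel of Theorem \ref{thm:main} is Lipschitz in both arguments, with a constant independent of $d$. So all kernel values change by $O(t^2)$. By \eqref{eq:dist}, both \eqref{eq:cluster} and \eqref{eq:slope} remain true, with a larger constant $L$, when $\phi$ and $\psi$ are evaluated at the truncated points. Lemma \ref{lem:cluster} holds for arbitrary points, so the proof of Theorem \ref{thm:red} applies unchanged once $t$ is defined with this larger $L$.

\end{document}
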